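\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\im}{Im}

\title{Capacity Lower Bounds via the Rayleigh Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We give a short, self-contained proof of the theorem of Gurvits and Leake which bounds the capacity of a homogeneous real stable polynomial from below in terms of its gradient at $\one$.
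    The proof sorts the variables, uses the Rayleigh inequality to reduce to functions of one variable, and bounds each of these by a tangent line.
    It needs no productization, majorization, or matching theory.

    The argument works in every degree, so the non-homogeneous bound of Gurvits and Leake and its refinement by Gurvits, Klein, and Leake follow at once.
    The bound it produces is the exact minimum of the capacity for the given gradient.
    It also replaces a doubly exponential probability bound of Karlin, Klein, and Oveis Gharan by a singly exponential one, under their original hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

The permanent approximation algorithm of Linial, Samorodnitsky, and Wigderson \cite{LSW} scales a matrix until it is nearly doubly stochastic, and so its analysis must control what is lost when the column sums are slightly wrong.
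Gurvits and Leake \cite{GL} strengthened that estimate and extended it from matrices to real stable polynomials.
In their theorem the column sums become the gradient $\nabla p(\one)$, and the quantity to be bounded is the capacity $\inf_{x>0} p(x)/(x_1\cdots x_n)$.
Bounds of this kind have since been applied to metric TSP \cite{GKL} and to minimizers of the mixed discriminant \cite{GL26}.

The proof in \cite{GL} has two halves.
The first treats products of linear forms, by extracting a largest multiple of a doubly stochastic matrix and applying Hall's theorem to the remainder.
The second, called \emph{productization}, matches a stable polynomial at a given point by such a product.
It uses a majorization theorem of Br\"and\'en based on the convex analysis of hyperbolic polynomials \cite{BGLS}, a splitting of variables for rational gradients, and an approximation argument \cite{Nuij} for irrational ones.
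The non-homogeneous bound needs, in addition, an induction over the forests which support the vertices of a transportation polytope.
The closest later work is that of Gurvits, Klein, and Leake \cite{GKL}, who keep productization and refine this induction.
We know of no earlier proof that avoids productization.

Our proof starts from an easier question about $f(x) := p(x)/(x_1 \cdots x_n)$:
\[
    \text{How small can $f$ be at a point of the form $(r,\ldots,r,1,\ldots,1)$?}
\]
Stability plays no part in the answer.
As a function of $r$, this value is a non-negative combination of integer powers.
It is therefore convex, and it lies above its tangent line at $r=1$, which is determined by $p(\one)$ and $\nabla p(\one)$.

Stability is used once, to show that these special points control all the others.
If $p(\one)=1$ and $0<x_1 \leq \cdots \leq x_n$, then the classical Rayleigh inequality $\partial_i\partial_j \log p \leq 0$ integrates to
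\[
    f(x) \geq \prod_{k=1}^{n-1} f(\underbrace{r_k,\ldots,r_k}_{k},1,\ldots,1), \qquad r_k := \frac{x_k}{x_{k+1}}.
\]
Multiplying the $n-1$ tangent line bounds finishes the proof.

The ingredients are old.
The Rayleigh inequality is a standard consequence of stability \cite{COSW,CW,Bra}, and it is the monotonicity of the barrier function in \cite{MSS}.
Telescoping along the level sets of a sorted vector is the familiar device behind the greedy algorithm and the Lov\'asz extension for submodular functions \cite{Lov}, and behind Murota's theory of L-convex functions \cite{Mur}.
Our contribution is to observe that these two ideas and a tangent line give the capacity bounds in full.

\section{Main Results}

We first state the main theorem of \cite{GL} (Theorem 2.1 there).
As in that paper, real stable polynomials have non-negative coefficients throughout.

\begin{theorem}[= Corollary \ref{cor:hom}, Homogeneous capacity bound] \label{thm:main}
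    Every real stable polynomial $p(x_1,\ldots,x_n)$ which is homogeneous of degree $n$ and satisfies $p(\one)=1$ and $\|\one-\nabla p(\one)\|_1<2$ has
    \[
        \inf_{x>0} \frac{p(x)}{x_1\cdots x_n} \geq \left(1-\frac{\|\one-\nabla p(\one)\|_1}{2}\right)^{n-1} \geq \left(1-\frac{\|\one-\nabla p(\one)\|_1}{2}\right)^{n}.
    \]
\end{theorem}

\noindent
The statement in \cite{GL} has exponent $n$.
The exponent $n-1$, which can also be deduced from \cite{GKL}, is optimal (Section \ref{sec:min}).
Because our proof never uses the value of the degree, homogenizing gives the second main bound of \cite{GL} (Theorem 2.3 there).

\begin{theorem}[= Corollary \ref{cor:nonhom}, Non-homogeneous capacity bound] \label{thm:main-nh}
    Let $\kappa$ be a vector of $n$ non-negative integers.
    Every real stable polynomial $p(x_1,\ldots,x_n)$ with $p(\one)=1$ and $\|\kappa-\nabla p(\one)\|_1<1$ has
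    \[
        \inf_{x>0} \frac{p(x)}{x_1^{\kappa_1}\cdots x_n^{\kappa_n}} \geq \left(1-\|\kappa-\nabla p(\one)\|_1\right)^n.
    \]
\end{theorem}

\noindent
The reduction to one variable can also be combined with information other than the gradient.
With tail probabilities, it gives the following.

\begin{theorem}[= Corollary \ref{cor:tails}, Probability bound from tails] \label{thm:main-tails}
    Let $A_1,\ldots,A_n$ count the elements of a strongly Rayleigh random set in $n$ fixed disjoint sets, and let $\kappa_1,\ldots,\kappa_n$ be non-negative integers.
    Suppose that for every $S\subseteq[n]$, each of the events $\sum_{i\in S}(A_i-\kappa_i)\geq 0$ and $\sum_{i\in S}(A_i-\kappa_i)\leq 0$ has probability at least $\epsilon>0$.
    Then
    \[
        \mathbb{P}[A_1=\kappa_1,\ldots,A_n=\kappa_n] \geq \epsilon^n \prod_{\kappa_i>0}\frac{1}{e\sqrt{\kappa_i}}.
    \]
\end{theorem}

\noindent
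Under this hypothesis, Karlin, Klein, and Oveis Gharan \cite[Proposition 5.1]{KKO} proved a bound with the factor $\epsilon^{2^n}$, and they expected the truth to be singly exponential.
A weak version of their problem, which assumes a stronger condition on the expectations, was solved in \cite{GKL}.
To our knowledge, Theorem \ref{thm:main-tails} is new.

\section{Roadmap}

The whole proof of Theorem \ref{thm:main} consists of Lemma \ref{lem:rayleigh} and Section \ref{sec:hom}, and it cites no outside result.
\begin{itemize}
    \item Section \ref{sec:prelim}: Notation and the Rayleigh inequality.
    \item Section \ref{sec:hom}: The homogeneous bound.
    \item Section \ref{sec:nonhom}: The non-homogeneous bound, and the refinement of \cite{GKL}.
    \item Section \ref{sec:SR}: The bound for strongly Rayleigh distributions.
    \item Section \ref{sec:min}: A polynomial attaining the bound, for each gradient.
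    \item Section \ref{sec:general}: What survives for larger classes of polynomials.
\end{itemize}

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

The non-negative reals and integers are written $\R_+$ and $\Z_+$, and $\mathcal{H}$ is the open upper half-plane.
We write $[n]=\{1,\ldots,n\}$, $\partial_i=\partial/\partial x_i$, and $x^\kappa=\prod_i x_i^{\kappa_i}$.
The all-ones vector is $\one$, the standard basis vectors are $e_i$, and $x>0$ means that every entry of $x$ is positive.
For a vector $v$ and a set $S$ of indices, $v(S):=\sum_{i\in S}v_i$.

\begin{definition}
    A polynomial $p\in\R_+[x_1,\ldots,x_n]$ is \emph{real stable} if it has no zero in $\mathcal{H}^n$.
    Its \emph{capacity} at $\kappa\in\Z_+^n$ is $\cpc_\kappa(p):=\inf_{x>0}p(x)/x^\kappa$.
\end{definition}

\begin{definition}
    Let $f$ be a function on the positive orthant and let $S\subseteq[n]$.
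    The \emph{slice} $f_S(r)$, for $r>0$, is the value of $f$ at the point whose coordinates are $r$ on $S$ and $1$ off $S$.
\end{definition}

\subsection{Basic Results}

We need one well-known fact about stable polynomials, and we include its standard proof.

\begin{lemma}[Rayleigh inequality] \label{lem:rayleigh}
    If $p$ is real stable, then $\partial_i\partial_j\log p(x)\leq 0$ for all $x>0$ and all $i,j$.
\end{lemma}
\begin{proof}
    Let $\Phi:=\partial_i p/p$ and take $z\in\mathcal{H}^n$.
    Freezing all coordinates but $z_i$ turns $p$ into a non-zero univariate polynomial whose roots $\rho$ lie outside $\mathcal{H}$.
    Hence
    \[
        \im\Phi(z)=\sum_\rho \im\frac{1}{z_i-\rho}\leq 0.
    \]
    Since $p(x)>0$, the function $\Phi$ is holomorphic near $x$, and it is real at real points.
    By continuity, for small $s>0$ we get
    \[
        0\geq \im\Phi\big(x+\sqrt{-1}\,s e_j\big)=s\,\partial_j\Phi(x)+O(s^2).
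    \]
    Divide by $s$ and let $s\to0$.
\end{proof}

\section{Capacity Bound for Homogeneous Polynomials} \label{sec:hom}

Throughout this section, $p$ is a homogeneous real stable polynomial of degree $d$ in $n$ variables with $p(\one)=1$, and the entries of $\kappa\in\Z_+^n$ sum to $d$.
We put
\[
    f(x):=\frac{p(x)}{x^\kappa}.
\]
Then $f(\one)=1$ and $f(cx)=f(x)$ for $c>0$.
The mixed derivatives of $\log x^\kappa$ vanish, so Lemma \ref{lem:rayleigh} gives
\begin{equation} \label{eq:rayleigh}
    \partial_i\partial_j\log f(x)\leq 0 \qquad \text{for all } x>0 \text{ and } i\neq j.
\end{equation}

\begin{lemma} \label{lem:slices}
    For every $x>0$ there are sets $S_k\subseteq[n]$ with $|S_k|=k$ and numbers $r_k\in(0,1]$ such that
    \[
        f(x)\geq\prod_{k=1}^{n-1}f_{S_k}(r_k).
    \]
\end{lemma}
\begin{proof}
    Relabel the variables so that $x_1\leq\cdots\leq x_n$, and take $S_k:=[k]$ and $r_k:=x_k/x_{k+1}$.
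    Let
    \[
        y^{(k)}:=(x_k,\ldots,x_k,x_{k+1},\ldots,x_n),
    \]
    so that $y^{(1)}=x$ and $y^{(n)}=x_n\one$.
    Fix $k<n$, and write $(t;u)$ for the point with first $k$ coordinates equal to $t$ and remaining coordinates $u=(u_{k+1},\ldots,u_n)$.
    By \eqref{eq:rayleigh}, the quantity
    \[
        \log\frac{f(x_k;u)}{f(x_{k+1};u)}=-\int_{x_k}^{x_{k+1}}\sum_{i=1}^k(\partial_i\log f)(t;u)\,dt
    \]
    is non-decreasing in each entry of $u>0$.
    Lowering $u$ from $(x_{k+1},\ldots,x_n)$ to $x_{k+1}\one$ therefore gives
    \[
        \frac{f(y^{(k)})}{f(y^{(k+1)})}\geq\frac{f(x_k;\,x_{k+1}\one)}{f(x_{k+1};\,x_{k+1}\one)}=f_{S_k}(r_k),
    \]
    where the equality comes from scaling both points by $1/x_{k+1}$.
    Now multiply over $k$ and use $f(y^{(n)})=1$.
\end{proof}

\noindent
It remains to bound a single slice.

\begin{theorem} \label{thm:hom}
    Let $\beta:=\nabla p(\one)-\kappa$, and let $\delta_k$ be the sum of the $k$ largest entries of $\beta$.
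    If $\|\beta\|_1<2$, then
    \[
        \cpc_\kappa(p)\geq\prod_{k=1}^{n-1}(1-\delta_k)\geq\left(1-\frac{\|\beta\|_1}{2}\right)^{n-1}.
    \]
\end{theorem}
\begin{proof}
    By Euler's identity the entries of $\beta$ sum to zero, so its positive entries sum to $\|\beta\|_1/2$.
    Thus $0\leq\delta_k\leq\|\beta\|_1/2<1$, which gives the second inequality.

    Let $|S|=k$.
    The slice $f_S(r)$ is a non-negative combination of powers $r^m$ with $m\in\Z$.
    Each of these is convex on $r>0$, because $m(m-1)\geq0$ for every integer $m$.
    So $f_S$ lies above its tangent line at $r=1$.
    Since $\nabla f(\one)=\beta$, that line has slope $\beta(S)\leq\delta_k$, and for $0<r\leq1$ we obtain
    \[
        f_S(r)\geq 1-(1-r)\beta(S)\geq 1-(1-r)\delta_k\geq 1-\delta_k.
    \]
    Lemma \ref{lem:slices} now gives the first inequality.
\end{proof}

\noindent
The case $d=n$ and $\kappa=\one$ is Theorem \ref{thm:main}.

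\begin{corollary} \label{cor:hom}
    If $d=n$ and $\delta:=\frac12\|\one-\nabla p(\one)\|_1<1$, then $\cpc_\one(p)\geq(1-\delta)^{n-1}\geq(1-\delta)^n$.
\end{corollary}

\section{Capacity Bound for Non-Homogeneous Polynomials} \label{sec:nonhom}

Now let $p$ be any real stable polynomial in $n$ variables with $p(\one)=1$, and let $\kappa\in\Z_+^n$.
Choose an integer $d\geq\max(\deg p,\|\kappa\|_1)$ and define
\[
    P(x,x_{n+1}):=x_{n+1}^d\,p(x/x_{n+1}), \qquad \hat\kappa:=(\kappa,\,d-\|\kappa\|_1).
\]
We use the standard fact, also used in \cite{GL}, that the homogenization of a real stable polynomial with non-negative coefficients is real stable \cite[Theorem 4.5]{BBL}.
As $P$ is that homogenization times a power of $x_{n+1}$, it is real stable.
Moreover
\begin{equation} \label{eq:homogenize}
    F(x,x_{n+1}):=\frac{P(x,x_{n+1})}{(x,x_{n+1})^{\hat\kappa}}=\frac{p(x/x_{n+1})}{(x/x_{n+1})^\kappa},
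\end{equation}
so $\cpc_{\hat\kappa}(P)=\cpc_\kappa(p)$.

\begin{corollary} \label{cor:nonhom}
    Let $\beta:=\nabla p(\one)-\kappa$ and $\delta:=\max_{S\subseteq[n]}|\beta(S)|$.
    If $\delta<1$, then $\cpc_\kappa(p)\geq(1-\delta)^n$.
    In particular, if $\|\beta\|_1<1$, then $\cpc_\kappa(p)\geq(1-\|\beta\|_1)^n$.
\end{corollary}
\begin{proof}
    We have $\hat\beta:=\nabla P(\one)-\hat\kappa=(\beta,-\beta([n]))$.
    Let $a$ and $-b$ be the sums of the positive and of the negative entries of $\beta$.
    Then
    \[
        \tfrac12\|\hat\beta\|_1=\tfrac12\big(a+b+|a-b|\big)=\max(a,b)=\delta\leq\|\beta\|_1.
    \]
    Apply Theorem \ref{thm:hom} to $P$, which has $n+1$ variables.
\end{proof}

\begin{remark}
    For $\delta<1$, the refined capacity bound of Gurvits, Klein, and Leake, which underlies \cite[Theorem 4.1]{GKL}, is
    \[
        \cpc_\kappa(p)\geq\min_{0\leq\ell\leq n}\ \prod_{k=1}^{\ell}\Big(1-\max_{|S|=k}\beta(S)\Big)\prod_{k=1}^{n-\ell}\Big(1+\min_{|S|=k}\beta(S)\Big).
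    \]
    It follows from the first inequality of Theorem \ref{thm:hom} for $P$.
    Indeed, sort $\hat\beta$ in non-increasing order, and let the new entry $-\beta([n])$ land in position $\ell+1$.
    The $k$ largest entries of $\hat\beta$ sum to $\max_{|S|=k}\beta(S)$ when $k\leq\ell$.
    When $\ell<k\leq n$ they sum to $-\min_{|S|=n+1-k}\beta(S)$, because all the entries sum to zero.
    Our product is thus the term indexed by $\ell$.
\end{remark}

\section{Application to Strongly Rayleigh Distributions} \label{sec:SR}

A random set $X\subseteq[m]$ is \emph{strongly Rayleigh} if $\mathbb{E}\big[\prod_{j\in X}z_j\big]$ is real stable.
Fix disjoint sets $B_1,\ldots,B_n\subseteq[m]$ and put $A_i:=|X\cap B_i|$.
The polynomial $p(x):=\mathbb{E}[x^A]$ arises by identifying some variables and setting others to $1$, so it is real stable too (the second operation by Hurwitz's theorem).
To pass from its capacity to its coefficients, we use Gurvits' inequality \cite[Corollary 3.6]{Gur}: for real stable $p$ and $\kappa\in\Z_+^n$, the coefficient $p_\kappa$ of $x^\kappa$ satisfies
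\begin{equation} \label{eq:gurvits}
    p_\kappa\geq\cpc_\kappa(p)\prod_{\kappa_i>0}\frac{\kappa_i^{\kappa_i}e^{-\kappa_i}}{\kappa_i!}.
\end{equation}

\begin{corollary} \label{cor:tails}
    Let $\kappa\in\Z_+^n$ and $\epsilon>0$.
    If $\mathbb{P}[A(S)\geq\kappa(S)]\geq\epsilon$ and $\mathbb{P}[A(S)\leq\kappa(S)]\geq\epsilon$ for all $S\subseteq[n]$, then
    \[
        \mathbb{P}[A=\kappa]\geq\epsilon^n\prod_{\kappa_i>0}\frac{1}{e\sqrt{\kappa_i}}.
    \]
\end{corollary}
\begin{proof}
    The function in \eqref{eq:homogenize} is $F=\mathbb{E}\big[\prod_{i=1}^n(x_i/x_{n+1})^{A_i-\kappa_i}\big]$.
    Every subset of $[n+1]$ has the form $S$ or $[n+1]\setminus S$ with $S\subseteq[n]$, and for $0<r\leq1$ the corresponding slices satisfy
    \begin{align*}
        F_S(r)&=\mathbb{E}\big[r^{A(S)-\kappa(S)}\big]\geq\mathbb{P}[A(S)\leq\kappa(S)]\geq\epsilon,\\
        F_{[n+1]\setminus S}(r)&=\mathbb{E}\big[r^{\kappa(S)-A(S)}\big]\geq\mathbb{P}[A(S)\geq\kappa(S)]\geq\epsilon.
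    \end{align*}
    Lemma \ref{lem:slices} in $n+1$ variables gives $\cpc_\kappa(p)=\inf F\geq\epsilon^n$.
    Since $p_\kappa=\mathbb{P}[A=\kappa]$, the claim follows from \eqref{eq:gurvits} and the estimate $k!\leq e\sqrt{k}\,(k/e)^k$ for $k\geq1$.
\end{proof}

\noindent
This is the type of estimate used for metric TSP in \cite{KKO,GKL}.
We make no claim about its effect on the approximation factor.

\section{Computing the Minimum Capacity} \label{sec:min}

Let $\alpha\in\R_+^n$ have entries summing to $n$.
Following \cite{GL}, let $L_n(\alpha)$ be the least value of $\cpc_\one(p)$ over homogeneous real stable $p$ with $p(\one)=1$ and $\nabla p(\one)=\alpha$.
In \cite[Section 9.2]{GL} it is computed by a search over all bipartite forests, and tightness of the uniform capacity bound is shown in \cite{GKL}.
A single path attains the product in Theorem \ref{thm:hom}, so the search can be replaced by sorting.

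\begin{proposition} \label{prop:min}
    If $\alpha_1\geq\cdots\geq\alpha_n$ and $\|\alpha-\one\|_1<2$, then
    \[
        L_n(\alpha)=\prod_{k=1}^{n-1}(1-\delta_k), \qquad \text{where } \delta_k=\sum_{i=1}^k(\alpha_i-1).
    \]
\end{proposition}
\begin{proof}
    Theorem \ref{thm:hom} gives the lower bound.
    For the upper bound, recall that $0\leq\delta_k<1$ and consider
    \[
        p(x):=x_1\prod_{k=1}^{n-1}\big(\delta_kx_k+(1-\delta_k)x_{k+1}\big).
    \]
    Each factor is real stable and equals $1$ at $\one$.
    With $\delta_0=\delta_n=0$, we have $\partial_kp(\one)=\delta_k+1-\delta_{k-1}=\alpha_k$.
    At $x=(t,t^2,\ldots,t^n)$ the ratio $p(x)/x^\one$ equals $\prod_{k=1}^{n-1}(1-\delta_k+\delta_k/t)$.
    Let $t\to\infty$.
\end{proof}

\noindent
For $\alpha=(1+\delta,1,\ldots,1,1-\delta)$ this gives $L_n(\alpha)=(1-\delta)^{n-1}$, so the first inequality of Theorem \ref{thm:main} cannot be improved.

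\section{Beyond Real Stable Polynomials} \label{sec:general}

\subsection{Rayleigh polynomials}

Section \ref{sec:hom} uses stability only through \eqref{eq:rayleigh}.
Its results therefore hold for every homogeneous $p$ with non-negative coefficients and $p(\one)=1$ such that $p\,\partial_i\partial_jp\leq\partial_ip\,\partial_jp$ on the positive orthant for all $i\neq j$.
This class is strictly larger.
For instance, the normalized basis generating polynomial of the Fano matroid belongs to it \cite{CW} but is not stable \cite{COSW}.

\subsection{Strongly log-concave polynomials}

Gurvits and Leake ask whether productization extends to strongly log-concave (Lorentzian) polynomials.
That is, given such a $p$ with $p(\one)=1$ and a point $y>0$, is there a product $q$ of linear forms with non-negative coefficients such that $q(\one)=1$, $\nabla q(\one)=\nabla p(\one)$, and $q(y)=p(y)$?
The following example shows that neither productization nor Theorem \ref{thm:hom} extends to this class.

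\begin{example}
    Let
    \[
        p(x):=\tfrac{1}{30}\big(8x_1x_2x_3+7x_1x_3^2+7x_2x_3^2+8x_3^3\big).
    \]
    By \cite[Theorems 2.25 and 2.30]{BH}, a cubic form with non-negative coefficients is strongly log-concave exactly when its support is M-convex and each of its partial derivatives is a quadratic form with at most one positive eigenvalue.
    The support of $p$ is that of the stable polynomial $x_3(x_1+x_3)(x_2+x_3)$, so it is M-convex.
    The forms $\partial_1p$ and $\partial_2p$ are products of two real linear forms, and
    \[
        60\,\partial_3p=(4x_1+7x_3)(4x_2+7x_3)-x_3^2
    \]
    is such a product minus a square.
    Hence $p$ is strongly log-concave.

    We have $p(\one)=1$ and $\nabla p(\one)=(\frac12,\frac12,2)$.
    For $\kappa=(1,0,2)$ this gives $\delta_1=\delta_2=\frac12$.
    A product $q$ of non-negative linear forms with the same value and gradient at $\one$ is a real stable cubic, so Theorem \ref{thm:hom} gives $q(y)/y^\kappa\geq\frac14$ for all $y>0$.
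    But at $y=(100,\frac1{100},1)$ we have $p(y)/y^\kappa=\frac{7.1607}{30}<\frac14$.
\end{example}

\noindent
The example has $\kappa\neq\one$.
It does not decide whether Theorem \ref{thm:main} itself holds for strongly log-concave polynomials, and we leave that question of \cite{GL} open.

\end{document}
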